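\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\red}[1]{#1_{\mathrm{red}}}
\newcommand{\blue}[1]{#1_{\mathrm{blue}}}
\newcommand{\eps}{\varepsilon}

\title{Ramsey numbers of trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Montgomery, Pavez-Sign\'e, and Yan that, for some constant $c>0$, Burr's formula $R(T)=\max\{t_1+2t_2,2t_1\}-1$ holds for all $n$-vertex trees $T$ with $\Delta(T)\le cn$ and bipartition class sizes $t_1\ge t_2$. The only outside tools are the regularity lemma, linear programming duality, Hall's theorem, and standard tail bounds.
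\end{abstract}

\section{Introduction}\label{sec:intro}

For a graph $H$, the Ramsey number $R(H)$ is the least $N$ for which the edges of $K_N$ cannot be coloured red and blue without creating a monochromatic copy of $H$. Trees are among the few graphs for which exact values are within reach. Paths were settled by Gerencs\'er and Gy\'arf\'as~\cite{GG} in 1967, and stars by Harary~\cite{Har} in 1972.

Let $T$ be a tree whose bipartition classes have sizes $t_1\ge t_2$. In 1974, Burr~\cite{Burr} considered two disjoint blue cliques joined completely in red, with the following orders.
\[
\textbf{I:}\quad t_1+t_2-1\ \text{ and }\ t_2-1.\qquad\qquad \textbf{II:}\quad t_1-1\ \text{ and }\ t_1-1.
\]
The blue cliques are too small to hold $T$, and the two sides of the red graph cannot hold its two classes. Therefore,
\begin{equation}\label{eq:burr}
R(T)\ge\max\{t_1+2t_2,2t_1\}-1.
\end{equation}
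Burr conjectured equality whenever $t_2\ge2$. Double stars are counterexamples: Grossman, Harary, and Klawe~\cite{GHK} found some that exceed the bound by one, and Norin, Sun, and Zhao~\cite{NSZ} found some that exceed it by a constant factor. On the other hand, Haxell, \L uczak, and Tingley~\cite{HLT} proved in 2002 that \eqref{eq:burr} is asymptotically sharp when $\Delta(T)=o(|T|)$. In 2025, answering a question of Stein~\cite{Stein}, Montgomery, Pavez-Sign\'e, and Yan obtained the exact result.

\begin{theorem}[{\cite[Theorem 1.1]{MPY}}]\label{thm:main}
For some constant $c>0$, we have $R(T)=\max\{2t_1,t_1+2t_2\}-1$ whenever $T$ is an $n$-vertex tree with $\Delta(T)\le cn$ whose bipartition classes have sizes $t_1\ge t_2$.
\end{theorem}

The proof in~\cite{MPY} has a stability part, which shows that a colouring with no monochromatic $T$ resembles \textbf{I} or \textbf{II}, and an extremal part, which deals with such colourings. The first starts from the structure theorem of~\cite{HLT} and uses eight embedding methods in four stages. The second has nine cases. Yan~\cite{Yan} later shortened the stability part, keeping the four stages and five of the embedding methods. The extremal part of~\cite{Yan} is also simpler, but it requires $\Delta(T)\le cn/\log n$. More recently, Das, Reed, and Skokan~\cite{DRS} proved Burr's formula for trees with $t_1\ge500t_2$ and $\Delta(T)\le t_1-t_2$.

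Here we prove Theorem~\ref{thm:main} in full, using no result from these papers. We keep the division into two parts and shorten both, through three changes.
\begin{itemize}
\item Regularity is used in one lemma only. It says that, in the absence of $T$, almost every edge gives rise to a small fractional cover. Rounding such covers leads directly to a large, almost complete, monochromatic bipartite graph, and averaging them then gives stability.
\item One lemma settles the colourings close to \textbf{I} and also provides the only tight blue embedding needed for those close to \textbf{II}. In the extremal part, every embedding is greedy or is finished by Hall's theorem.
\item For colourings close to \textbf{II}, we cut $T$ at a single central vertex and count its largest branches. This replaces the sparse cuts of~\cite{MPY} and the random embeddings built on them.
\end{itemize}
We argue by contradiction along a sequence, and give no explicit value of $c$.

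Several ingredients come from earlier work. Unevenly weighted fractional matchings were used to embed trees in~\cite{HLT}. Davoodi, Piguet, \v{R}ada, and Sanhueza-Matamala~\cite{DPRS} developed a general theory of such matchings attached to two adjacent clusters, and Lemma~\ref{lem:cover} is a dual statement of this kind for trees of small degree. Linear programming duality is often combined with regularity (see, for example,~\cite{MS}), and rounding at a random threshold is standard for vertex covers. Our large pairs are a version of the `C-situation' of~\cite{MPY}, and Section~\ref{sec:grow} parallels Stages 3 and 4 there. From~\cite{MPY} we also take the plan of Section~\ref{sec:typeI}, which separates leaves from bare paths and compares a deficit of vertices with a count of red edges, as well as the idea of Lemma~\ref{lem:flip}. Pairing up the parents of leaves to verify Hall's condition, as in Section~\ref{sec:blue}, appears in~\cite{DRS}.

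Section~\ref{sec:prelim} reduces Theorem~\ref{thm:main} to three statements and lists our tools. The stability part occupies Sections~\ref{sec:cover} and~\ref{sec:stability}, and the extremal part occupies Sections~\ref{sec:typeI} and~\ref{sec:typeII}.

\section{Proof overview and preliminaries}\label{sec:prelim}

\subsection{Division into stability and extremal parts}

A \emph{counterexample sequence} is a sequence of pairs $(T,G)$ of the following kind. The tree $T$ has $n\to\infty$ vertices, maximum degree $\Delta=o(n)$, and bipartition classes $V_1,V_2$ of sizes $t_1,t_2$ with $t_2\le t_1\le2t_2+1$. The graph $G$ is a red/blue coloured complete graph on $N=\max\{2t_1,t_1+2t_2\}-1$ vertices with no monochromatic copy of $T$. Note that $N=n+t_2+O(1)$ and
\begin{equation}\label{eq:N}
N-t_2+1\ge n,\qquad N-t_1+1=\max\{t_1,2t_2\}\ge\lceil2n/3\rceil.
\end{equation}

All sets, vertices, and functions below are chosen for each term of such a sequence, and all assertions are made for large $n$. An $o(n)$ bound stated for every vertex or edge of a set is uniform over that set. We pass to subsequences without comment, finitely many times, so that every limit we write exists. In particular, put
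\[
a=\lim t_1/n,\qquad b=\lim t_2/n,\qquad\text{so that}\qquad a+b=1,\qquad 1/3\le b\le a.
\]
The \emph{mass} of $P\subset V(G)$ is $\mu(P)=\lim|P|/n$. Thus $V(G)$ has mass $1+b$. For sets $P,Q\subset V(G)$, which may overlap, the pair $(P,Q)$ is \emph{red} if all but $o(n^2)$ elements of $P\times Q$ are red edges. \emph{Blue} pairs are defined in the same way. A pair of sets of positive mass cannot be both red and blue.

\begin{definition}
Suppose that, possibly after exchanging the colours, there is a partition $V(G)=U_1\cup U_2$ with $(U_1,U_1)$ blue and $(U_1,U_2)$ red. The sequence is
\begin{itemize}
\item \emph{Type I extremal} if $\mu(U_1)=1$ and $\mu(U_2)=b$;
\item \emph{Type II extremal} if $\mu(U_1)=\mu(U_2)=a=2/3$ and $(U_2,U_2)$ is blue.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:stability}
Every counterexample sequence has a subsequence that is Type I or Type II extremal.
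\end{theorem}

\begin{theorem}\label{thm:I}
No counterexample sequence is Type I extremal.
\end{theorem}

\begin{theorem}\label{thm:II}
No counterexample sequence is Type II extremal.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that no $c>0$ works. By \eqref{eq:burr}, there is then a sequence with all the properties of a counterexample sequence, except perhaps $t_1\le2t_2+1$. Whenever this inequality fails, attach one new leaf to each of $\lfloor t_1/2\rfloor-t_2$ vertices of $V_1$. This leaves $N$ unchanged and raises $\Delta$ by at most one. We obtain a counterexample sequence, contradicting Theorems~\ref{thm:stability}--\ref{thm:II}.
\end{proof}

From now on we fix a counterexample sequence.

\subsection{Notation}

We write $\red N(v)$ for the red neighbourhood of $v$ and $\red d(v,P)=|\red N(v)\cap P|$, and similarly for blue. By $\alpha\ll\beta$ we mean that the positive constant $\alpha$ is sufficiently small in terms of $\beta$. Rounding is omitted where it has no effect. To embed a rooted forest \emph{greedily} is to place its vertices one at a time, parents before children, each at an unused neighbour of its parent's image.

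If $(P,Q)$ is red, then by Markov's inequality all but $o(n)$ vertices of $P$ have $|Q|-o(n)$ red neighbours in $Q$, and vice versa. To \emph{clean} a red or blue pair is to discard these exceptional vertices.

\subsection{Standard tools}

We use Chebyshev's inequality, and Chernoff's bound $\mathbb P(|Z-\mathbb EZ|\ge\gamma\mathbb EZ)\le2\exp(-\gamma^2\mathbb EZ/3)$ for binomial $Z$ and $0<\gamma\le1$ (see~\cite{JLR}). Linear programming duality is used in the form
\[
\min\{\mathbf 1^{\mathsf T}f: Mf\ge\mathbf 1,\ f\ge0\}=\max\{\mathbf 1^{\mathsf T}g: M^{\mathsf T}g\le\mathbf 1,\ g\ge0\},
\]
where $M$ is a non-negative matrix with no zero row.

Suppose $L$ is an independent set in a tree $S$, and $S-L$ has been embedded in one colour. A \emph{candidate} for $x\in L$ is an unused vertex joined in that colour to the images of all the neighbours of $x$. By Hall's theorem, the embedding extends to $S$ if the members of each $J\subset L$ have at least $|J|$ candidates between them.

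\begin{lemma}\label{lem:hall}
In this setting, let $M$ be a set of at least $|L|$ unused vertices, and let $h>0$. Suppose that each $x\in L$ has at least $|M|-h$ candidates in $M$, and that each vertex of $M$ is a candidate for at least $h$ vertices of $L$. Then the embedding extends to $S$.
\end{lemma}
\begin{proof}
A non-empty $J\subset L$ has at least $|L|-h$ candidates. If $|J|>|L|-h$, then every vertex of $M$ is a candidate for some member of $J$.
\end{proof}

Disjoint vertex sets $C,C'$ in a graph form an \emph{$\eps$-regular pair} if the edge density between any $Z\subset C$ and $Z'\subset C'$ with $|Z|\ge\eps|C|$ and $|Z'|\ge\eps|C'|$ is within $\eps$ of that between $C$ and $C'$.

\begin{theorem}[Szemer\'edi's regularity lemma, see~\cite{KS}]\label{thm:reg}
For each $\eps>0$ there is $k_0$ such that every sufficiently large graph $H$ has disjoint vertex sets $C_1,\dots,C_k$ of equal size, with $1/\eps\le k\le k_0$, which cover all but at most $\eps|H|$ vertices and among which all but at most $\eps k^2$ pairs are $\eps$-regular.
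\end{theorem}

\section{An embedding method for Theorem~\ref{thm:stability}: Stability}\label{sec:cover}

In Section~\ref{sec:maincover} we turn the absence of $T$ into the existence of certain vertex weightings. In Section~\ref{sec:round} we derive the consequences that we need. The tree plays no further role in the stability part.

\subsection{Fractional covers}\label{sec:maincover}

\begin{lemma}\label{lem:cover}
There is a subgraph $G'\subset G$ with minimum degree $N-o(n)$ for which the following holds, with edges and neighbourhoods taken in $G'$. Whenever $uv$ is a red edge, there is $f:V(G')\to[0,3]$ with $\sum_zf(z)\le n+o(n)$ such that
\begin{equation}\label{eq:cover}
af(x)+bf(y)\ge1\quad\text{for every red edge $xy$ with $x\in\red N(v)$ or $y\in\red N(u)$.}
\end{equation}
The same is true for blue.
\end{lemma}

\begin{proof}
Let $\eps\ll\eta\ll1$, take $k_0$ from Theorem~\ref{thm:reg}, and let $\xi\ll1/k_0$. Apply that theorem to the red graph to get sets $C_1,\dots,C_k$ of size $m$. Let $R$ be the graph on $\{1,\dots,k\}$ recording the $\eps$-regular pairs of density at least $\eta$. Delete all red edges outside these pairs; there are at most $\eta N^2$ of them. We show that, in the remaining red graph, every edge has a function $f$ satisfying \eqref{eq:cover} with sum at most $n/(1-5\eta)$. The lemma follows by doing the same in blue, letting $\eta\to0$ slowly, and discarding $o(n)$ vertices to obtain the minimum degree.

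Our functions will be constant on each $C_i$ and zero elsewhere, so from now on $u,v,x,y$ denote vertices of $R$. Fix $uv\in E(R)$. Call an ordered pair $(x,y)$ an \emph{arc} if $xy\in E(R)$ and at least one of $xv,yu$ is in $E(R)$. Let $\tau$ be the minimum of $\sum_if_i$ over all $f\ge0$ with $af_x+bf_y\ge1$ for every arc. An optimal $f$ is at most $3$ everywhere, so we are done if $m\tau\le n/(1-5\eta)$. Otherwise, duality gives a probability distribution $\pi$ on the arcs with
\begin{equation}\label{eq:load}
a\pi_1(i)+b\pi_2(i)\le1/\tau\le(1-5\eta)m/n\quad\text{for each }i,
\end{equation}
where $\pi_1,\pi_2$ are the marginals of $\pi$. In particular, $\pi_1(i)+\pi_2(i)\le3m/n\le6/k$. We will use $\pi$ to embed $T$ in red, which is a contradiction.

\medskip\noindent\textbf{Cutting and assigning the tree.}
Root $T$. Repeatedly mark a deepest vertex whose remaining subtree has more than $\xi n$ vertices and cut that subtree off, and finally mark the root. Call the at most $1/\xi+1$ marked vertices \emph{seeds}. The components left when the seeds are deleted from $T$ are \emph{shrubs}, and each has at most $\xi n$ vertices. Call the seeds and their neighbours \emph{special}. As $\Delta=o(n)$, there are $o(n)$ special vertices.

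Assign the seeds in $V_1$ to $u$ and those in $V_2$ to $v$. Each shrub will receive an arc $(x,y)$. Its vertices in $V_1$ are then assigned to $x$ and those in $V_2$ to $y$, with one exception. If $xv\in E(R)$, its special vertices in $V_2$ are assigned to $v$ instead. If not, then $yu\in E(R)$, and its special vertices in $V_1$ are assigned to $u$ instead. Whichever arcs are chosen, this assignment is a homomorphism from $T$ to $R$.

\medskip\noindent\textbf{The embedding.}
Reserve a set $C_i'\subset C_i$ of size $\eta m$ for each $i$. Say that a vertex \emph{sees} a set if it has at least $\eta^2m/2$ red neighbours there. If $ij\in E(R)$, then any subset of $C_j$ of size at least $\eta m$ is seen by all but at most $\eps m$ vertices of $C_i$.

We process the seeds and shrubs in a fixed order from the root downwards, finishing each shrub before moving on. We abort if, on reaching a shrub, some $C_i\setminus C_i'$ has fewer than $\eta m$ unused vertices. The \emph{target} of a special vertex assigned to $i$ is $C_i'$. The target of any other vertex assigned to $i$ is the part of $C_i\setminus C_i'$ that is unused when its shrub is reached. Each vertex is embedded in its target, subject to two rules.
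\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} The image of a vertex in a shrub sees the targets of all its children.
\item\label{A2} The image of a seed assigned to $h\in\{u,v\}$ sees $C_i'$ for every $i\in N_R(h)$, apart from at most $\sqrt\eps k$ \emph{exceptional} indices, none of which is $u$ or $v$.
\end{enumerate}
On reaching a shrub, we draw its arc from $\pi$, conditioned on neither end being exceptional for the seed directly above the shrub. The conditioning event has probability at least $1-6\sqrt\eps$.

Consider a vertex that is about to be embedded. If it has a parent, then the parent's image sees its target, by \ref{A1}, \ref{A2}, and the choice of arc. At most $\xi n$ vertices of this target have been used. Rule \ref{A1} involves at most six different targets, so it excludes at most $6\eps m$ images. By double counting, \ref{A2} excludes at most $(\sqrt\eps+\eps)m$ images. As $\eta^2m/2>\xi n+2\sqrt\eps m$, a valid image exists. Hence $T$ is embedded unless we abort.

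Fix $i$. For a shrub $K$, let $\ell_K$ be the number of its non-special vertices assigned to $i$, with $\ell_K=0$ if $K$ never receives an arc. Given the past, $\ell_K$ has expectation at most
\[
\frac{|V(K)\cap V_1|\,\pi_1(i)+|V(K)\cap V_2|\,\pi_2(i)}{1-6\sqrt\eps}.
\]
By \eqref{eq:load}, these bounds sum to at most $(1-4\eta)m$. The differences between the $\ell_K$ and their conditional expectations are uncorrelated, so their sum has variance at most $\sum_K|K|^2\le\xi n^2$. By Chebyshev's inequality, $\sum_K\ell_K>(1-3\eta)m$ has probability at most $\xi n^2/(\eta m)^2<1/k$. With positive probability this happens for no $i$, and then we do not abort.
\end{proof}

\subsection{Averaging and rounding}\label{sec:round}

Until the end of Section~\ref{sec:stability} we work in $G'$, and write $\overline X=V(G')\setminus X$. Passing to $G'$ changes neither masses nor the colours of pairs. Inclusions and equalities of sets are understood up to sets of mass zero, and every statement also holds with the colours exchanged.

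For $uv$ and $f$ as in Lemma~\ref{lem:cover}, put $f[Z]=\lim\frac1n\sum_{z\in Z}f(z)$, so that $f[V(G')]\le1$. Let $(P,Q)$ be a red pair of sets of positive mass with $P\subset\red N(v)$ or $Q\subset\red N(u)$. Averaging \eqref{eq:cover} over $P\times Q$ gives
\begin{equation}\label{eq:avg}
\frac{a}{\mu(P)}f[P]+\frac{b}{\mu(Q)}f[Q]\ge1.
\end{equation}

\begin{corollary}\label{cor:two}
Let $uv$ be a red edge, and let $A_1,B_1,A_2,B_2$ be disjoint sets of positive mass such that, for each $i$, the pair $(A_i,B_i)$ is red and $\mu(A_i)/\mu(B_i)=a/b$. If $A_1\subset\red N(v)$ and $B_2\subset\red N(u)$, then the four sets have total mass at most $1$.
\end{corollary}
\begin{proof}
By \eqref{eq:avg}, $f[A_i\cup B_i]\ge\mu(A_i\cup B_i)$ for each $i$.
\end{proof}

Call a set $X$ of positive mass \emph{red-anchored} if $X\subset\red N(u)$ for some vertex $u$. This holds whenever $(P,X)$ is red for some $P$ of positive mass.

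\begin{lemma}\label{lem:round}
If $X$ is red-anchored, then there are partitions $X=X_0\cup X_*\cup X_1$ and $\overline X=Y_0\cup Y_*\cup Y_1$ such that $(X_0,\overline{X_1\cup Y_1})$ and $(X_*,Y_0)$ are blue and, with lower-case letters denoting masses,
\begin{equation}\label{eq:cost}
x_1/b+y_1/a+x_*+y_*\le1.
\end{equation}
Consequently,
\begin{equation}\label{eq:zero}
x_0+y_0\ge b+(a/b)x_1+(b/a)y_1.
\end{equation}
Moreover, if $x_0>0$, then $X_1$ contains every $P\subset X$ for which $(P,X)$ is red.
\end{lemma}

\begin{proof}
We may assume that all of $X$ lies in $\red N(u)$. Apply Lemma~\ref{lem:cover} to any red edge $uv$, so that $bf(z)+af(z')\ge1$ for each red edge $zz'$ with $z\in X$. For $t\in(0,1)$, let $X_0\cup Y_0=\{z:f(z)<1-t\}$,
\[
X_1=\{z\in X:f(z)>1+ta/b\},\qquad Y_1=\{z\in\overline X:f(z)>1+tb/a\},
\]
and let $X_*\cup Y_*$ consist of all other vertices. Consider a red edge $zz'$ with $z\in X$. If $z'\in X_0\cup Y_0$, then $z\in X_1$. If $z\in X_0$ and $z'\notin X$, then $z'\in Y_1$. Hence the two stated pairs are blue.

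Charge $1/b$ to each vertex of $X_1$, $1/a$ to each vertex of $Y_1$, and $1$ to each vertex of $X_*\cup Y_*$. If $t$ is uniformly random, then each vertex $z$ has expected charge at most $f(z)$. Indeed, if $f(z)\le1$, then $z$ is charged $1$ with probability $f(z)$. If $f(z)>1$ and $z\in X$, its expected charge is at most $1+(1/b-1)(f(z)-1)b/a=f(z)$, and the case $z\notin X$ is symmetric. So some $t$ gives total charge at most $n+o(n)$, which is \eqref{eq:cost}.

As the six masses sum to $1+b$, \eqref{eq:zero} follows. The last assertion holds because $(X_0,P\setminus X_1)$ is both red and blue.
\end{proof}

\section{Proof of Theorem~\ref{thm:stability}: Stability}\label{sec:stability}

A \emph{large pair} is a red or blue pair $(P,Q)$ of disjoint sets with $\mu(P),\mu(Q)\ge b$ and $\mu(P)+\mu(Q)>1$. We first find a large pair by applying Lemma~\ref{lem:round} to a largest monochromatic neighbourhood. We then extend this pair until it covers the graph.

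\subsection{Finding a large pair}

\begin{lemma}\label{lem:large}
There is a large pair.
\end{lemma}

\begin{proof}
Suppose not. Let the largest monochromatic degree in $G'$ be $Dn+o(n)$, so that $D\ge(1+b)/2$. In either colour, we have the following.
\begin{enumerate}[label=\textbf{B}]
\item\label{B} If $(P,X)$ is blue and $\mu(P)>0$, then $\mu(X)\le D$. If equality holds, then $(P,\overline X)$ is red.
\end{enumerate}
In the next two claims, $X$ is anchored in some colour, say red, and we use the notation of Lemma~\ref{lem:round}.

\begin{claim}\label{clm:1}
If $\mu(X)\ge(1+b)/2$ and $x_0=0$, then $b=y_0=1/3$ and $\mu(X)=x_*=2/3$.
\end{claim}
\begin{proof}
By \eqref{eq:zero}, $b+(a/b)x_1\le y_0\le(1+b)/2=b+a/2$. Thus $y_0\ge b$ and $x_1\le b/2$, so $x_*\ge1/2\ge b$. Since $(X_*,Y_0)$ is not large,
\[
1\ge x_*+y_0\ge\mu(X)+b+(a/b-1)x_1\ge(1+3b)/2\ge1.
\]
Equality throughout gives $b=1/3$, $\mu(X)=2/3$, $x_1=0$, and $y_0=1/3$.
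\end{proof}

\begin{claim}\label{clm:2}
If $\mu(X)=D$, then $x_0=0$.
\end{claim}
\begin{proof}
Suppose $x_0>0$, and let $X'=\overline{X_1\cup Y_1}$. As $(X_0,X')$ is blue, $X'$ is blue-anchored. Hence $0\le D-\mu(X')\le x_1-y_0$, and \eqref{eq:zero} gives
\begin{equation}\label{eq:x0}
x_0\ge b+(D-\mu(X'))+(b/a)y_1\ge b.
\end{equation}
By \eqref{eq:cost}, $x_1+y_1\le a$, so $\mu(X')\ge2b\ge(1+b)/2$. Apply Lemma~\ref{lem:round} to $X'$ in blue, marking the resulting sets and masses with primes.

Suppose first that $x_0'=0$. By Claim~\ref{clm:1}, $b=1/3$ and $\mu(X')=2/3$, so $x_1+y_1=2/3$. Now \eqref{eq:cost} forces $x_1=x_*=0$. Thus $X=X_0\subset X'$, and so $X=X'$. By \ref{B}, the pair $(X,\overline X)$ is red. Both its sets have mass $2/3$, so it is large, a contradiction.

Suppose instead that $x_0'>0$. The last part of Lemma~\ref{lem:round} gives $X_0\subset X_1'$. Since $x_0\ge b$, inequality \eqref{eq:cost} for $X'$ forces $x_0=x_1'=b$ and $x_*'=y_1'=0$. Thus $X_0'=X'\setminus X_0$, and $(X'\setminus X_0,\overline{X'})$ is red. Also, \eqref{eq:x0} gives $\mu(X')=D$ and $y_1=0$. So $(X_0,\overline{X'})$ is red by \ref{B}, and $\mu(X')=1+b-x_1\ge1$ by \eqref{eq:cost}. If $\mu(X')=1$, then $(X',\overline{X'})$ is a large red pair. If $\mu(X')>1$, then $(X_0,X'\setminus X_0)$ is a large blue pair. Either is a contradiction.
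\end{proof}

Take a set $X$ of mass $D$ that is, say, red-anchored. By the two claims, $(Y_0,X)$ is blue for some $Y_0\subset\overline X$ of mass $1/3$. Then $X$ is also blue-anchored, so in the same way $(Y_0',X)$ is red for some $Y_0'\subset\overline X$ of mass $1/3$. By \ref{B}, $(Y_0,\overline X)$ is red and $(Y_0',\overline X)$ is blue. Hence $(Y_0,Y_0')$ has both colours, which is impossible.
\end{proof}

\subsection{Extending a large pair}\label{sec:grow}

\begin{lemma}\label{lem:big}
If $(P,Q)$ is a large red pair with $\mu(P)>a$, then $\mu(Q)=b$ and the sequence is Type I extremal.
\end{lemma}

\begin{proof}
Choose $v$ with $P\subset\red N(v)$, and take $f$ from Lemma~\ref{lem:cover} for any red edge $uv$. In \eqref{eq:avg}, the coefficient of $f[P]$ is less than $1$ and that of $f[Q]$ is at most $1$. As $f[V(G')]\le1$, we get $\mu(Q)=b$ and $f[\overline Q]=0$. Thus $f<1$ on all but $o(n)$ vertices of $X:=\overline Q$, and \eqref{eq:cover} shows that $(P,X)$ is blue.

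Apply Lemma~\ref{lem:round} to $X$ in blue. Since $x_1\le b<\mu(P)$, its last part gives $x_0=0$. As $y_0\le\mu(Q)=b$, \eqref{eq:zero} now gives $X_*=X$ and $Y_0=Q$. So $(X,Q)$ is a large red pair with $\mu(X)=1$. The first paragraph, applied to this pair, shows that $(X,X)$ is blue.
\end{proof}

\begin{lemma}\label{lem:small}
Let $(P,Q)$ be a large red pair with $\mu(P),\mu(Q)\le a$. Then $a=2/3$, and $(P,P)$ and $(Q,Q)$ are blue. Moreover, $V(G')$ has a partition into sets $P'\supset P$ and $Q'\supset Q$ of mass $2/3$ such that $(P',Q)$ and $(P,Q')$ are red.
\end{lemma}

\begin{proof}
Clean the pair in $G'$, and assume by symmetry that $p:=\mu(P)\ge q:=\mu(Q)$. Since $p+q>1$, we have $b<q\le p\le a$. Therefore,
\[
(p,q)=\lambda(a,b)+\lambda'(b,a)\quad\text{for some }\lambda\ge\lambda'>0.
\]

Suppose a vertex $u$ has a red neighbour $v\in Q$ and at least $|P|/2$ red neighbours in $P$. Split $P=A_1\cup B_2$ into masses $\lambda a$ and $\lambda'b$ with $B_2\subset\red N(u)$, which is possible as $\lambda'b\le p/2$. Split $Q=B_1\cup A_2$ into masses $\lambda b$ and $\lambda'a$. As $P\subset\red N(v)$ and $p+q>1$, this contradicts Corollary~\ref{cor:two}. Hence there is no such $u$, and in particular $Q$ spans no red edge. Nor does $P$ span a red edge, since both its ends would have $Q$ in their red neighbourhoods, and the corollary would apply to such a splitting with the indices $1$ and $2$ exchanged. So $(P,P)$ and $(Q,Q)$ are blue.

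Next, suppose a vertex $u$ has a blue neighbour $v\in Q$ and at least $|P|/2-o(n)$ blue neighbours in $P$. Split $Q=A_1\cup B_1$ and $P=A_2\cup B_2$, each in the ratio $a:b$, with $B_2\subset\blue N(u)$. As $Q\subset\blue N(v)$, this contradicts Corollary~\ref{cor:two} in blue. So there is no such $u$, and the same holds with $P$ and $Q$ exchanged.

Let $P'\supset P$ be the set of vertices with a red neighbour in $Q$, and let $Q'=\overline{P'}\supset Q$. Each vertex of $P'$ has at least $|P|/2-o(n)$ blue neighbours in $P$, and therefore none in $Q$. Each vertex of $Q'$ has $|Q|-o(n)$ blue neighbours in $Q$, and therefore none in $P$. Thus $(P',Q)$ and $(Q',P)$ are large red pairs. Since $p,q>b$, Lemma~\ref{lem:big} gives $\mu(P'),\mu(Q')\le a\le2/3$. These two masses sum to $1+b\ge4/3$, so equality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Lemma~\ref{lem:large} gives a large pair $(P,Q)$, say red. By Lemma~\ref{lem:big}, we may assume that $\mu(P),\mu(Q)\le a$. Take $P',Q'$ from Lemma~\ref{lem:small}. Applied to $(P',Q)$, that lemma must return the same partition, since $P'$ already has mass $2/3$. Hence $(P',Q')$ is red. Applied to $(P',Q')$, it shows that $(P',P')$ and $(Q',Q')$ are blue. So the sequence is Type II extremal.
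\end{proof}

\section{Proof of Theorem~\ref{thm:I}: Type I extremal graphs}\label{sec:typeI}

\subsection{Proof outline for Type I extremal graphs}\label{sec:outlineI}

We now return to $G$, in a setting that covers both types. Let $\{X,Y\}=\{V_1,V_2\}$ and $m=|Y|$, and let $U,W\subset V(G)$ be disjoint sets with the following properties.
\begin{enumerate}[label=\textbf{C\arabic*}]
\item\label{C1} $|W|=m+o(n)$ and $|U|=N-m+o(n)$. In particular, $|U|\ge|X|+n/3-o(n)$.
\item\label{C2} $\red d(u,U)$, $\blue d(u,W)$, and $\blue d(v,U)$ are $o(n)$ for all $u\in U$ and $v\in W$.
\end{enumerate}

\begin{lemma}\label{lem:key}
Assume \ref{C1} and \ref{C2}. Let $S$ be a subtree of $T$ formed by a vertex $r$ and some components of $T-r$, one of which has at least $n/4$ vertices. Suppose that $|S|\le N-m+1$, and let $w\in V(G)$ satisfy $\blue d(w,U)\ge d_S(r)$. Then $G$ has a blue copy of $S$ with $r$ at $w$, in which every edge meets $U$ and at most $n/10$ vertices lie outside $U$.
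\end{lemma}

For a constant $0<\beta\le1/100$ to be chosen later, define
\[
B=\{v\in V(G):\red d(v,U)\ge\beta n\},\qquad A=V(G)\setminus B,\qquad e=\sum_{v\in A}\red d(v,U).
\]
Then $U\subset A$, $W\subset B$, and $|A|\le n+o(n)$. We would like to embed $T$ in red with $X$ in $U$ and $Y$ in $B$. If a typical vertex of $U$ has $s$ too few red neighbours in $B$ for this, then we can put $s$ vertices of $Y$ in $A$, provided that $e\ge10^3sn$. If $e$ is smaller, then most pairs of vertices in $U$ have fewer than $s$ common red neighbours in $A$, and this will give Hall's condition for the leaves of $S$ in blue.

\subsection{Embedding in red}

A \emph{link} is a path on five vertices in $T$, all of degree $2$ in $T$, whose middle vertex lies in $Y$.

\begin{lemma}\label{lem:red}
Assume \ref{C1} and \ref{C2}, and fix $\beta$. Then neither of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
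\item $|B|\ge m$, and $T$ contains $n/25$ vertex-disjoint links.
\item For some integer $s\ge0$ with $s=o(n)$, we have $e\ge10^3sn$, and all but at most $n/10$ vertices $u\in U$ satisfy $\red d(u,B)\ge m-s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We find a red copy of $T$ in each case. In (i), put $s=0$ and $U'=U$. In (ii), put $U'=\{u\in U:\red d(u,B)\ge m-s\}$. Root $T$ in $X$.

\medskip\noindent\textbf{Preparing the graph.}
Put each vertex of $A$ in a set $Z$ independently with probability $1/10$. By Chernoff's bound, with probability $1-o(1)$ we have $|Z|\le n/9$ and $\red d(v,Z\cap U)\ge\beta n/20$ for all $v\in B$. The sum $\sum_{v\in Z}\red d(v,Z\cap U)$ has mean $e/100$ and never exceeds $e$, so with probability at least $1/200$ it is at least $e/200\ge5sn$. Fix $Z$ with all three properties.

If $s=0$, let $W'=W$. If $s\ge1$, consider the bipartite graph of red edges between disjoint copies of $Z\cap U$ and $Z$. It has at most $2n/9$ vertices and at least $5sn$ edges. Repeatedly deleting vertices of degree below $20s$ therefore leaves non-empty sets $Q_1\subset Z\cap U$ and $Q_2\subset Z$, with each vertex of either having at least $20s$ red neighbours in the other. Let $W'$ consist of the vertices of $W$ joined in red to at least half of $Q_1$. Counting blue edges between $Q_1$ and $W$ with \ref{C2} gives $|W\setminus W'|=o(n)$.

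\medskip\noindent\textbf{Preparing the tree.}
We choose disjoint $L,L_0\subset Y$ with $|L|=\beta n/200$ and $|L_0|=s$, and a set $M\subset X$. In (i), let $L$ consist of middle vertices of the given links, and let $M=N_T(L)$.

In (ii), note that each vertex of $T$ is a child or grandchild of at most one vertex of $Y$. So at least $|Y|-n/6\ge n/6-1$ vertices of $Y$ have at most five children and grandchildren in total. Among them take $n/13$ whose depths agree modulo $4$, and list these with siblings consecutive. Take $L$ from the start of the list and $L_0$ from the end. As $\Delta=o(n)$, the sets $N_T(L)$ and $N_T(L_0)$ are disjoint. Let $M$ be the set of children of vertices in $L$.

In both cases, $|M|\le5|L|$ and $|L_0\cup N_T(L_0)|\le7s$. Each vertex of $M$ has one neighbour in $L$, none in $L_0$, and at most four others.

\medskip\noindent\textbf{The embedding.}
First embed $T-L-M$ greedily, putting $L_0$ in $Q_2$, $N_T(L_0)$ in $Q_1$, the other vertices of $X$ in $U'\setminus Z$, and the other vertices of $Y$ in $W'$. A vertex going to $Q_1$ or $Q_2$ has at least $10s$ options, of which at most $7s$ are used. For the remaining vertices \ref{C2} suffices, because $|U'\setminus Z|\ge|X|+n/10$ and $|W'|\ge|Y\setminus L|+\beta n/200-o(n)$.

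Next embed $L$ in $B$. A vertex of $L$ has no embedded neighbour in (i), while in (ii) its only embedded neighbour is its parent, which lies in $U'$. Either way it has at least $m-s$ options in $B$. One of these is unused, since only the $m-s$ vertices of $Y\setminus L_0$ are ever placed in $B$.

Finally embed $M$ in $Z\cap U$. Each vertex of $M$ has one neighbour embedded in $B$ and at most four further neighbours, embedded in $W$. It therefore has at least $\beta n/20-o(n)$ options, of which at most $7s+|M|\le\beta n/40+o(n)$ are used.
\end{proof}

\subsection{Embedding in blue}\label{sec:blue}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $K$ be a component of $S-r$ with $|K|\ge n/4$. We will choose an independent set $L\subset V(K)\setminus N_T(r)$ with $|L|\le n/20$. We put $r$ at $w$, then the neighbours of $r$ at blue neighbours of $w$ in $U$, then the rest of $S-L$ greedily in $U$, and finally we embed $L$. Any copy found in this way has the stated properties. Note that $|S|\le|U|+o(n)$.

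\medskip\noindent\textbf{Case I.} \emph{$K$ contains $o(n)$ leaves of $T$.}
In a tree with $\ell\ge2$ leaves, the sum of $d(x)-2$ over the other vertices is $\ell-2$. Hence the vertices of $K$ whose degree in $T$ is not $2$ have total degree $o(n)$, and deleting them from $K$ leaves $o(n)$ paths. Any six consecutive vertices on these paths include a link, so $K$ contains $n/25$ vertex-disjoint links. Let $L$ be the set of their middle vertices, and take $\beta=1/100$. By Lemma~\ref{lem:red}, $|B|<m$, so $|A|\ge|S|$.

By \ref{C2}, the greedy embedding of $S-L$ succeeds, and it leaves at least $|L|$ vertices of $A$ unused. As $|A\setminus U|=o(n)$, all but $o(n)$ of these are candidates for any given $x\in L$. The vertices of $L$ have disjoint neighbourhoods, embedded in $U$, so each unused vertex of $A$ is a candidate for at least $|L|-\beta n\ge n/50$ of them. Lemma~\ref{lem:hall} completes the embedding.

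\medskip\noindent\textbf{Case II.} \emph{$K$ contains at least $6\delta n$ leaves of $T$, for some constant $0<\delta\le1/100$.}
Let $L$ consist of $5\delta n$ of these leaves, all at distance at least $3$ from $r$, and take $\beta=\delta^2/10^3$. Let $U''$ consist of the $4\delta n$ vertices of $U$ with the fewest red neighbours in $B$, and define $s$ by
\[
\max_{u\in U''}\red d(u,B)=m-s.
\]
Then $s\le o(n)$, as $W\subset B$, and each vertex of $U\setminus U''$ has at least $m-s$ red neighbours in $B$. Lemma~\ref{lem:red}, applied with $\max\{s,0\}$, shows that $s\ge1$ and $e<10^3sn$.

Say that two distinct vertices of $U''$ \emph{clash} if they have at least $s$ common red neighbours in $A$. The number of ordered clashing pairs is at most
\[
\frac1s\sum_{v\in A}\red d(v,U)^2\le\frac{\beta n\cdot e}{s}\le\delta^2n^2.
\]
So there is a set $U^*\subset U''$ of at least $3\delta n$ vertices, each clashing with at most $\delta n$ others.

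List the parents of the vertices in $L$ as $p_1,p_2,\dots$, where $p_i$ has $\ell_i$ children in $L$ and $\ell_1\ge\ell_2\ge\cdots$. If there are more than $\delta n$ parents, keep only the first $\delta n$ on the list. The listed parents have at least $\delta n$ children in $L$. Group them into \emph{couples} $\{p_1,p_2\},\{p_3,p_4\},\dots$, with at most one left over. Summing over the couples,
\begin{equation}\label{eq:couples}
\ell_2+\ell_4+\cdots\ge(\delta n-\ell_1)/2\ge\delta n/3.
\end{equation}

In the greedy embedding of $S-L$, put the listed parents in $U^*$ so that no couple clashes, and the other vertices in $U\setminus U''$. This is possible because a listed parent has at most $2\delta n+o(n)$ forbidden images in $U^*$, while $|U\setminus U''|\ge|S-L|+\delta n-o(n)$.

It remains to check Hall's condition for a non-empty $J\subset L$. Suppose $J$ contains a child of each member of some couple. The images of this couple have at most $(m-s)+(s-1)=m-1$ common red neighbours. Hence $J$ has at least $N-(m-1)-|S-L|\ge|L|$ candidates. If there is no such couple, then $|J|\le|L|-\delta n/3$ by \eqref{eq:couples}, whereas any one leaf has at least $|U|-|S-L|-o(n)\ge|L|-o(n)$ candidates.
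\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Suppose the sequence is Type I extremal. After cleaning, $U=U_1$ and $W=U_2$ satisfy \ref{C1} and \ref{C2} with $Y=V_2$. By \eqref{eq:N}, Lemma~\ref{lem:key} applies with $S=T$, any leaf $r$, and any $w\in U$. It gives a blue copy of $T$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:II}: Type II extremal graphs}\label{sec:typeII}

\subsection{Proof outline for Type II extremal graphs}

Suppose the sequence is Type II extremal. After cleaning, $U_1$ and $U_2$ cover all but $o(n)$ vertices, and each vertex of $U_i$ has $o(n)$ red neighbours in $U_i$ and $o(n)$ blue neighbours in $U_{3-i}$. Each of $|U_1|$, $|U_2|$, and $t_1$ is $2n/3+o(n)$.

Choose $r\in V(T)$ so that all components of $T-r$ have at most $n/2$ vertices; a vertex minimising the largest component will do. List the components as $K_1,K_2,\dots$ in non-increasing order of size. Let $d$ be the least integer with
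\[
|K_1|+\dots+|K_d|\ge0.35n,
\]
and note that $d\le\Delta=o(n)$. From the absence of a red $T$, we will find a vertex joined in blue to almost all of one $U_i$ and to at least $d$ vertices of the other. We then embed $T$ in blue with $r$ at this vertex.

\subsection{Embedding in red}

\begin{lemma}\label{lem:flip}
No vertex has at least $\Delta$ red neighbours in each of $U_1$ and $U_2$.
\end{lemma}

\begin{proof}
Suppose $w$ does. For a subforest $F$ of $T$, let $\sigma(F)=|V(F)\cap V_1|-|V(F)\cap V_2|$, so that $\sigma(T)=n/3+o(n)$. Root $T$, and let $z$ be a deepest vertex whose subtree has $\sigma\ge n/10+1$. The subtrees of the children of $z$ each have $\sigma<n/10+1$, and together they have $\sigma\ge n/10$. Adding them one at a time, we find a union $F$ of them with $n/10\le\sigma(F)\le n/5+1$.

Put $z$ at $w$. Assign every other vertex of $V_i$ to $U_{3-i}$ if it lies in $F$, and to $U_i$ if not. At most $t_1-\sigma(F)$ vertices are assigned to $U_1$, and at most $t_2+\sigma(F)$ to $U_2$. Both numbers are below $0.6n$. Embedding the neighbours of $z$ first and continuing greedily gives a red copy of $T$, a contradiction.
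\end{proof}

\begin{lemma}\label{lem:branches}
For each $i\in\{1,2\}$, at most $t_1-1$ vertices of $G$ have fewer than $d$ blue neighbours in $U_i$.
\end{lemma}

\begin{proof}
By symmetry, suppose that $M=\{v:\blue d(v,U_2)<d\}$ has size at least $t_1$. As $d=o(n)$, the set $M$ is disjoint from $U_2$, and so differs from $U_1$ in $o(n)$ vertices.

Let $L$ consist of the vertices of $V_1$ with degree at most $2$, excluding $r$ and its neighbours. Since $\sum_{x\in V_1}(d_T(x)-1)=t_2-1$, we have $|L|\ge t_1-t_2/2-\Delta-1=n/2-o(n)$. Embed $T-L$ greedily in red, with $V_1\setminus L$ in $M\cap U_1$ and $V_2$ in $U_2$. At least $|L|$ vertices of $M$ are unused, and all but $o(n)$ of them are candidates for any given $x\in L$.

Now let $v\in M$ be unused. Its blue neighbours in $U_2$ meet the images of at most $d-1$ components of $T-r$. By the choice of $d$, these components have fewer than $0.35n$ vertices in total. Each $x\in L$ lies in the same component as all its neighbours, so $v$ is a candidate for at least $|L|-0.35n\ge n/10$ vertices of $L$. Lemma~\ref{lem:hall} gives a red copy of $T$, a contradiction.
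\end{proof}

\subsection{Embedding in blue}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
Since $N\ge2t_1-1$, Lemma~\ref{lem:branches} gives a vertex $w$ with at least $d$ blue neighbours in each of $U_1$ and $U_2$. By Lemma~\ref{lem:flip} and symmetry, we may assume that $\blue d(w,U_1)=|U_1|-o(n)$. We reach a contradiction by embedding $T$ in blue with $r$ at $w$.

If $|K_1|+\dots+|K_d|\le0.65n$, we embed $K_1,\dots,K_d$ in $U_2$ and the other components in $U_1$, starting with the neighbours of $r$ and continuing greedily. This works because each $U_i$ receives at most $0.65n$ of these vertices.

So assume that the sum exceeds $0.65n$. Then $d\ne1$, as $|K_1|\le n/2$. If $d\ge3$, the sum would be less than $\frac{d}{d-1}\cdot0.35n\le0.525n$. Hence $d=2$ and
\[
0.3n<|K_2|\le|K_1|<0.35n.
\]
We use Lemma~\ref{lem:key} with $Y=V_1$. By \eqref{eq:N}, it allows $|S|\le\lceil2n/3\rceil$.

\medskip\noindent\textbf{Case I.} $|K_1|<n/3$.
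Let $S$ be the subtree formed by $r$, $K_1$, and $K_2$, so that $|S|<2n/3+1$ and $d_S(r)=2$. Lemma~\ref{lem:key}, with $U=U_2$ and $W=U_1$, gives a blue copy of $S$ with $r$ at $w$ that uses at most $n/10$ vertices of $U_1$. Fewer than $0.35n$ vertices of $T$ remain, and we embed them greedily in $U_1$.

\medskip\noindent\textbf{Case II.} $|K_1|\ge n/3$.
Let $S=T-V(K_1)$, so that $|S|\le2n/3$, and fix a blue neighbour $w'\in U_2$ of $w$. Lemma~\ref{lem:key}, with $U=U_1\cap\red N(w')$ and $W=U_2$, gives a blue copy of $S$ with $r$ at $w$ that uses at most $n/10$ vertices of $U_2$. Every edge of this copy meets $U$, so the copy avoids $w'$. Put the neighbour of $r$ in $K_1$ at $w'$, and embed the rest of $K_1$ greedily in $U_2$.
\end{proof}

\end{document}
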